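\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\sB}{\mathcal{BPS}}
\newcommand{\Ent}{\mathsf S}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem*{question}{Question}

\title{Cohomological Hall algebras of compact Calabi-Yau threefolds and black hole entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The BPS states of a compact Calabi-Yau threefold $X$ are supposed to be the microstates of black holes. This gives a quantitative test for any mathematical definition of these states: the logarithm of their number should reach the Bekenstein-Hawking entropy. The prediction is most precise for sheaves supported on surfaces in an ample class $P$. In this case Maldacena, Strominger and Witten \cite{MSW} obtained the entropy
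$$\Ent=2\pi\sqrt{c\,n/6}\,,\qquad c=P^3+c_2(X)\cdot P\,,$$
where $n$ is the normalized number of D0-branes, assumed to be large.

Following a proposal of Harvey and Moore \cite{HM}, Kontsevich and Soibelman \cite{KS} introduced the Cohomological Hall algebra (COHA) as a model for the algebra of BPS states. It has since been constructed for $3$-Calabi-Yau categories \cite{KPS}. Its Poincar\'e-Birkhoff-Witt generators, anticipated in Sections 2.6 and 6.2 of \cite{KS}, come from finite-dimensional spaces $\BPS_\gamma$ called BPS cohomology (see \cite{DaMe}, \cite{BDIKP}).

In this paper we prove that these spaces are large enough to account for the entropy, on {\it every} simply connected projective Calabi-Yau threefold. There are two results.
\begin{itemize}
\item[(i)] Let $P$ be any very ample class, and let $\gamma$ be the charge of the ideal sheaf of $n\geqslant c^2$ points on a surface of class $P$. Then
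$$\log\dim\BPS_\gamma\geqslant\Ent-A\,c^2\log n$$
with an absolute constant $A$. The estimate is uniform in $X$ and $P$, so it applies to limits in which both $P$ and $n$ become large.
\item[(ii)] Let $P$ be a sufficiently large multiple of an ample class. Then for all charges of rank $0$ with first Chern class $P$ and large $n$,
$$\log\dim\BPS_\gamma\geqslant\Ent-\frac{b_2(X)+5}{4}\log n-O(1)\,.$$
Both the leading term and the logarithmic term are the predicted ones.
\end{itemize}
The results hold for any polarization and any orientation data. They are lower bounds for dimensions. We do not prove a matching upper bound, and we do not determine the growth of the numerical Donaldson-Thomas invariants, where cancellations are possible.

The usual approach to the entropy goes through the S-duality conjecture. It predicts that the generating series of DT-invariants with fixed $P$ is a (mock) modular form of weight $-1-b_2(X)/2$ with leading term $q^{-c/24}$ (see \cite{GSY}, \cite{Farey}, \cite{DeMo}). The Rademacher expansion of such a form gives the right hand side of (ii). There are results on the conjecture for sheaves in the fibers of a K3 fibration \cite{GS}, and there is strong numerical evidence for it \cite{AFKPS}. See also \cite{Sh} for hyperplane sections of the quintic. In \cite{AFKPS} the general conjecture is stated as an open problem. Our proofs do not use modularity.

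The heuristic reason for the formula is well known (see \cite{Vafa}, \cite{DeMo}). The number $c$ is the Euler characteristic of a smooth surface $S$ of class $P$, and by G\"ottsche's formula the cohomology of the Hilbert scheme $S^{[n]}$ has dimension about $e^{\Ent}$. The difficulty is that $S$ moves in a linear system. The cohomology of the fibers has large monodromy, and the sheaf of vanishing cycles over the singular surfaces is unknown. Hence a large fiber does not imply large global cohomology.

We deal with this by constructing classes which are represented with compact support in the locus of smooth surfaces and are non-zero on that locus. Nothing which happens over singular surfaces can kill them. For (i) the source of such classes is the holomorphic volume form. If the linear system has dimension $m$, then a surface with $m$ marked points is, birationally, a point of $X^m$. The volume form of $X^m$ gives one class, and invariant theory of the orthogonal group produces all the others from it. This argument appears to be new. For (ii) we use line bundles which prevent $S$ from moving. These are the flux vacua of Denef and Moore \cite{DeMo}, and we turn a part of their count into a proof by means of a theorem of Voisin \cite{Voisin}.

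The paper is organized as follows.

In Section 2 we recall the definition of BPS cohomology and state the theorems.

In Section 3 we describe smooth open subsets of the moduli space and show that the orientation data are trivial on them.

Section 4 contains the construction based on the volume form and the proof of (i).

In Section 5 we count rigid line bundles and prove (ii).

In Section 6 we list the questions which are left open.

\section{BPS cohomology and the entropy bounds}

\subsection{The BPS sheaf}

Throughout the paper $X$ is a smooth, simply connected, complex projective threefold with a nowhere vanishing holomorphic $3$-form $\Omega$. In particular $H^1(\OO_X)=H^2(\OO_X)=0$ and $\op{Pic}X=H^2(X,\Z)$. Constructible sheaves have complex coefficients.

Fix a polarization. For $\gamma\in H^{ev}(X,\Q)$ let $\mathfrak M_\gamma$ be the stack of Gieseker semistable sheaves with Chern character $\gamma$, and let $p:\mathfrak M_\gamma\to M_\gamma$ be the map to the moduli scheme, which is projective \cite{HL}. Orientation data on $\mathfrak M_\gamma$ exist by \cite{JU}. Any choice of them determines the perverse sheaf of vanishing cycles $\varphi_\gamma$ on $\mathfrak M_\gamma$ (see \cite{BBDJS}, \cite{BBBJ}). The spaces $H^\bullet(\mathfrak M_\gamma,\varphi_\gamma)$ are the graded components of the semistable COHA.

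\begin{dfn} The {\bf BPS sheaf} and the {\bf BPS cohomology} of charge $\gamma$ are
$$\sB_\gamma:={}^p\mathcal H^1(p_*\varphi_\gamma)\,,\qquad \BPS_\gamma:=H^\bullet(M_\gamma,\sB_\gamma)\,.$$
\end{dfn}

We need only the following property of this sheaf.

\begin{itemize}
\item[$(*)$] {\it Let $U\subset M_\gamma$ be a smooth connected open subscheme consisting of stable sheaves. Then the restriction of $\sB_\gamma$ to $U$ is $\mathcal L[\dim U]$, where $\mathcal L$ is a local system of rank one.}
\end{itemize}

Indeed, a smooth critical locus is locally that of the zero function. Hence on $p^{-1}(U)$ the sheaf $\varphi_\gamma$ is a local system of rank one, determined by the orientation and shifted by $\dim U-1$. The map $p^{-1}(U)\to U$ is a $\mathbb G_m$-gerbe. Its fibers are connected and simply connected, so the local system descends to $U$, and $(*)$ follows.

\subsection{Charges}

Let $\gamma=(0,P,\beta,s)$, where $P\in H^2(X,\Z)$ is ample, $\beta\in H^4(X,\Q)$ and $s\in H^6(X,\Q)=\Q$. By the hard Lefschetz theorem $\beta=P\rho$ for a unique $\rho\in H^2(X,\Q)$. We set
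$$c:=P^3+c_2(X)\cdot P\,,\qquad n(\gamma):=\frac{P^3}{24}+\frac{P\rho^2}{2}-s\,,\qquad \Ent(\gamma):=2\pi\sqrt{\frac{c\,n(\gamma)}{6}}\,.$$
The number $n(\gamma)$ is invariant under tensoring by line bundles. In physics one uses $n(\gamma)-c/24$ instead. This shift is absorbed by the error terms below.

The ideal sheaf of $n$ points on a surface of class $P$ has the charge
$$\gamma_{P,n}:=1-e^{-P}-n[pt]\,,\qquad n(\gamma_{P,n})=n\,.$$

\subsection{Statement of results}

For two power series we write $f\succeq g$ if all coefficients of $f-g$ are non-negative.

\begin{thm} Let $P$ be very ample and $m:=\dim|P|$. Then
\begin{equation}\label{series}
\sum_{n\geqslant0}\dim\BPS_{\gamma_{P,n}}\,q^n\ \succeq\ q^{m(m+1)/2}\prod_{i=1}^{c}\prod_{k\geqslant 2i}\frac1{1-q^k}\,.
\end{equation}
Moreover, there is an absolute constant $A$ such that for all $n\geqslant c^2$
\begin{equation}\label{uniform}
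\log\dim\BPS_{\gamma_{P,n}}\geqslant 2\pi\sqrt{c\,n/6}-A\,c^2\log n\,.
\end{equation}
\end{thm}

The proof will be given in Section 4. For example, for the hyperplane class of any smooth quintic one has $m=4$ and $c=55$.

\begin{cor} For any sequence of triples $(X,P,n)$ as in Theorem 1 such that $n/(c^3\log^2n)\to\infty$, one has
$$\liminf\ \frac{\log\dim\BPS_{\gamma_{P,n}}}{\Ent(\gamma_{P,n})}\geqslant1\,.$$
\end{cor}

For a fixed and sufficiently positive $P$ the bound can be made more precise, and it extends to all values of $\beta$.

\begin{thm} Let $H$ be ample and $P=NH$, where $N$ is sufficiently large. Then there are constants $C,n_0>0$, depending on $X$ and $P$, with the following property. If $\gamma=(0,P,\beta,s)$ is the Chern character of a class in $K_0(X)$ and $n(\gamma)\geqslant n_0$, then
$$\dim\BPS_\gamma\geqslant C\,n(\gamma)^{-(b_2(X)+5)/4}\,e^{\Ent(\gamma)}\,.$$
\end{thm}

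The proof will be given in Section 5.

\section{Sheaves of rank one on surfaces}

From now on $P$ is very ample and $B:=|P|\simeq\mathbb P^m$. Let $B^\circ\subset B'\subset B$ be the open subsets of smooth and of normal surfaces. Ample divisors are connected, so the surfaces in $B'$ are integral.

For $S\in B$ we have $\omega_S\simeq\OO_S(S)$. The vanishing of $H^1(\OO_X)$ and Kodaira vanishing give
$$H^1(\OO_S)=0\,,\qquad \dim H^0(\OO_S(S))=\dim H^2(\OO_S)=m\,.$$
A surface $S\in B^\circ$ is simply connected by the Lefschetz theorem, and its Euler characteristic is $c$ by adjunction. Thus $H^\bullet(S)$ is concentrated in even degrees and has dimension $c$. In particular $c\geqslant 2m+3$.

\subsection{First order deformations}

Let $S\in B'$, let $\xi$ be a line bundle on $S$, and let $Z$ be a finite subscheme of the smooth locus of $S$, with ideal $I_Z\subset\OO_S$. We regard $F=I_Z\otimes\xi$ as a sheaf on $X$. It is torsion-free of rank one on an integral surface, hence it is stable for every polarization. The triple $(S,\xi,Z)$ is determined by $F$, since $S$ is its support and $\xi$ is its reflexive hull on $S$. The next lemma says that the same holds to first order. The argument is a standard one (cf. \cite{Kollar}).

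\begin{lmm} The natural map from first order deformations of the triple $(S,\xi,Z)$ to first order deformations of the $\OO_X$-module $F$ is a bijection.
\end{lmm}

{\it Proof.} We construct the inverse map. Let $\widetilde F$ be a flat deformation of $F$ over $D=\C[\epsilon]/(\epsilon^2)$.

Outside of $Z$ the sheaf $F$ is locally generated by one element. By Nakayama's lemma so is $\widetilde F$. Therefore on $X-Z$ it is a line bundle on a flat embedded deformation of $S-Z$. This deformation is given by a section of $\OO_S(S)$ over $S-Z$. The section extends uniquely across $Z$ and defines a deformation $\widetilde S$ of $S$. The sheaf $\widetilde F$ is an extension of $F$ by $F$, so it has no non-zero sections with finite support. Hence the ideal of $\widetilde S$ annihilates $\widetilde F$ everywhere.

Near $Z$ the scheme $\widetilde S$ is smooth over $D$. Since $\widetilde F$ is flat over $D$, it has a finite locally free resolution there. The determinant of the resolution extends the line bundle $\widetilde F|_{\widetilde S-Z}$ to a line bundle $\widetilde\xi$ on $\widetilde S$, which is a deformation of $\xi$. Sections of $\widetilde\xi$ extend uniquely across $Z$, so we obtain a morphism $\widetilde F\to\widetilde\xi$. Modulo $\epsilon$ it is the inclusion $I_Z\otimes\xi\subset\xi$. Hence it is injective and its cokernel is flat over $D$. This means that $\widetilde F=I_{\widetilde Z}\otimes\widetilde\xi$ for a flat deformation $\widetilde Z\subset\widetilde S$ of $Z$.

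If $\widetilde F$ comes from a deformation of the triple, the construction returns that deformation. $\blacksquare$

We will use the Lemma together with the following observation. Let $U$ be a smooth variety, and let $U\to M_\gamma$ be a morphism which is injective on points and bijective on tangent spaces. Then it is an open embedding. Indeed, the map of completed local rings is a surjection onto a power series ring from a ring of the same embedding dimension, so it is an isomorphism. Recall also that the tangent space of $M_\gamma$ at a stable sheaf is the space of its first order deformations (\cite{HL}, Section 4.5).

\subsection{The relative Hilbert scheme}

Let $\pi:\mathcal S\to B^\circ$ be the family of smooth surfaces, and let $\pi_n:U_n\to B^\circ$ be its relative Hilbert scheme of $n$ points. By \cite{Fogarty} the morphism $\pi_n$ is smooth and projective with connected fibers $S^{[n]}$. These fibers are simply connected because $S$ is (see \cite{Beauville}).

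\begin{prp} The map $(S,Z)\mapsto I_Z$ is an open embedding of $U_n$ into $M_{\gamma_{P,n}}$. The restriction of the BPS sheaf to $U_n$ is the constant sheaf $\C[m+2n]$, for any orientation data.
\end{prp}

{\it Proof.} Consider the larger variety $U_n'$ of pairs $(S,Z)$, where $S\in B'$ and $Z$ is a subscheme of length $n$ of the smooth locus of $S$. The projection $U'_n\to B'$ is smooth and surjective. Since $H^1(\OO_S)=0$, the trivial line bundle has exactly one extension to any first order deformation of $S$. By Lemma 1 the map $U_n'\to M_{\gamma_{P,n}}$ is bijective on tangent spaces, hence it is an open embedding. By $(*)$ the BPS sheaf on $U'_n$ is a shift of a local system $\mathcal L$ of rank one.

The fibers of $\pi_n$ are simply connected, so $\mathcal L|_{U_n}=\pi_n^*\mathcal L_0$ for a local system $\mathcal L_0$ on $B^\circ$. The map $U'_n\to B'$ has a local analytic section near each point of $B'$. Therefore $\mathcal L_0$ extends to a neighborhood of each such point.

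A general line in $B$ is a Lefschetz pencil, and all its members are normal. Hence $B-B'$ has codimension at least $2$. It follows that $\mathcal L_0$ has trivial monodromy around every divisorial component of $B-B^\circ$. As $B$ is simply connected, $\mathcal L_0$ is trivial. $\blacksquare$

\section{Interior cohomology and the volume form}

\subsection{Interior cohomology}

\begin{dfn} For a variety $U$ and a constructible complex $K$ on it, the {\bf interior cohomology} is
$$H^\bullet_!(U,K):=\op{Im}\big(H_c^\bullet(U,K)\to H^\bullet(U,K)\big)\,.$$
\end{dfn}

This functor is additive in $K$. We omit $K$ from the notation if it is the constant sheaf. If $U$ is open in a compact space $M$ and $K$ is defined on all of $M$, then the above map factors through $H^\bullet(M,K)$. Hence Proposition 1 gives
\begin{equation}\label{interior}
\dim\BPS_{\gamma_{P,n}}\geqslant\dim H^\bullet_!(U_n)\,.
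\end{equation}
No purity of the BPS sheaf is needed here. The following well-known lemma is our source of interior classes.

\begin{lmm} Let $Y$ be a smooth connected quasi-projective variety of dimension $d$. Let $\omega\ne0$ be a $d$-form on $Y$ which is holomorphic on some smooth projective birational model of $Y$. Then its class in $H^d(Y)$ is non-zero and lies in $H^d_!(Y)$.
\end{lmm}

{\it Proof.} Choose a smooth projective compactification $\overline Y$ and put $E=\overline Y-Y$. Holomorphic forms are birational invariants, so $\omega$ extends to $\overline Y$. Its restriction to $E$ lies in the term $F^dH^d(E)$ of the Hodge filtration. This term vanishes because $\dim E<d$ (see \cite{DeligneH}). Therefore the class of $\omega$ lifts to $H^d(\overline Y,E)=H^d_c(Y)$.

By complex conjugation the class of $\overline\omega$ also has a lifting $\eta\in H^d_c(Y)$. The pairing of $\omega|_Y$ with $\eta$ equals $\int_{\overline Y}\omega\wedge\overline\omega\ne0$. $\blacksquare$

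\subsection{The Fock space as a local system}

Consider the local system $\mathbb V:=\bigoplus_jR^j\pi_*\C$ on $B^\circ$. Its fiber $V=H^\bullet(S)$ has dimension $c$. The Poincar\'e pairing on $V$ is symmetric and non-degenerate, and the monodromy of $\mathbb V$ lies in the orthogonal group $O(V)$. Thus every representation of $O(V)$ gives a local system on $B^\circ$. In what follows we ignore the cohomological grading.

Let $\mathsf F=\bigoplus_n\mathsf F_n$ be the algebra of polynomial functions of vectors $v_1,v_2,\dots\in V$, where the coordinates of $v_k$ have weight $k$. Identifying $V$ with its dual, we have
$$\mathsf F_n=\bigoplus_{n_1+2n_2+\dots=n}\ \bigotimes_k\op{Sym}^{n_k}V\,.$$
G\"ottsche's formula \cite{Gottsche} says that $H^\bullet(S^{[n]})\simeq\mathsf F_n$. By \cite{dCM} such an isomorphism is induced by the incidence correspondences between the powers of $S$ and $S^{[n]}$. These correspondences form locally trivial families over $B^\circ$, so the isomorphism commutes with the monodromy. In other words, $\bigoplus_jR^j\pi_{n*}\C$ is the local system $\mathbb F_n$ associated with $\mathsf F_n$.

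By Deligne's theorem \cite{DeligneL}, the direct image of the constant sheaf under a smooth projective morphism is the direct sum of its shifted cohomology sheaves. Since $\pi_n$ is proper, this decomposition computes both $H_c^\bullet(U_n)$ and $H^\bullet(U_n)$, as well as the map between them. Hence
\begin{equation}\label{fock}
H^\bullet_!(U_n)\simeq H^\bullet_!(B^\circ,\mathbb F_n)\,.
\end{equation}

It remains to find a representation of $O(V)$ which has non-zero interior cohomology and occurs in $\mathsf F_n$ many times. We will show that $\Lambda^mV$ has both properties.

\subsection{The class of the volume form}

\begin{prp} One has $H^\bullet_!(B^\circ,\Lambda^m\mathbb V)\ne0$.
\end{prp}

{\it Proof.} Let $f:Y\to B^\circ$ be the $m$-th fibered power of $\mathcal S$. It is a smooth connected variety of dimension $3m$ with an action of the symmetric group $\op{Sym}_m$.

We claim that the map
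$$g:Y\to X^m\,,\qquad (S;x_1,\dots,x_m)\mapsto(x_1,\dots,x_m)$$
is birational. For $S\in B^\circ$ the restrictions to $S$ of sections of $\OO_X(P)$ form a space of dimension $m$. Since $S$ is integral, $m$ general points of $S$ impose independent conditions on this space. Then $S$ is the only member of $B$ passing through these points. Thus $g$ is injective on a non-empty open set. The dimensions of $Y$ and $X^m$ are equal, which proves the claim.

Consider the form of top degree
$$\omega:=g^*\big(\op{pr}_1^*\Omega\wedge\dots\wedge\op{pr}_m^*\Omega\big)\,.$$
By Lemma 2 it defines a non-zero element of $H^{3m}_!(Y)$. Forms of degree $3$ anticommute, so this element transforms by the sign character of $\op{Sym}_m$.

On the other hand, the K\"unneth formula gives an equivariant isomorphism $Rf_*\C\simeq(R\pi_*\C)^{\otimes m}$. Choose a decomposition of $R\pi_*\C$ into its shifted cohomology sheaves. All the shifts are even, so the permutations of the factors produce no Koszul signs. Hence the sign component of $Rf_*\C$ is a sum of shifted local systems whose direct sum is $\Lambda^m\mathbb V$. Therefore the sign component of $H^\bullet_!(Y)$ is $H^\bullet_!(B^\circ,\Lambda^m\mathbb V)$. $\blacksquare$

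\subsection{Multiplicities}

Define integers $r(j)$ and $p_c(j)$ by
$$\sum_jr(j)\,q^j=\prod_{i=1}^c\prod_{k\geqslant2i}\frac1{1-q^k}\,,\qquad \sum_jp_c(j)\,q^j=\prod_{k\geqslant1}\frac1{(1-q^k)^c}\,.$$
Thus $p_c(j)=\dim\mathsf F_j$.

\begin{lmm} The multiplicity of $\Lambda^mV$ in the $O(V)$-module $\mathsf F_n$ is at least $r\big(n-m(m+1)/2\big)$.
\end{lmm}

{\it Proof.} Let $\mathsf R\subset\mathsf F$ be the subalgebra generated by the invariants
$$\langle v_i,v_j\rangle\,,\qquad 1\leqslant i\leqslant c\,,\quad j\geqslant i\,.$$
They are algebraically independent. Indeed, any non-degenerate symmetric $c\times c$ matrix is the Gram matrix of a basis $v_1,\dots,v_c$, and then each $v_j$ with $j>c$ can be chosen with arbitrary scalar products with this basis. For a given $i$ there is one generator of each weight $k\geqslant2i$. Hence the component of $\mathsf R$ of weight $j$ has dimension $r(j)$.

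Let $\mathsf W\subset\mathsf F$ be the span of the coordinates of $v_1\wedge\dots\wedge v_m$. It has weight $m(m+1)/2$ and is isomorphic to $\Lambda^mV$, which is an irreducible $O(V)$-module. The multiplication map $\mathsf R\otimes\mathsf W\to\mathsf F$ is equivariant. By Schur's lemma its kernel is $\mathsf R'\otimes\mathsf W$ for some subspace $\mathsf R'\subset\mathsf R$. Since $\mathsf F$ has no zero divisors, $\mathsf R'=0$. $\blacksquare$

\subsection{End of the proof of Theorem 1}

The group $O(V)$ is reductive. By Lemma 3 the local system $\mathbb F_n$ has a direct summand consisting of $r(n-m(m+1)/2)$ copies of $\Lambda^m\mathbb V$. By Proposition 2 each copy contributes to the right hand side of (\ref{fock}). Together with (\ref{interior}) this proves (\ref{series}).

Let us deduce (\ref{uniform}). Assume that $n\geqslant c^2$, and put
$$j:=n-m(m+1)/2-2\,,\qquad l:=\lfloor j/c\rfloor\,.$$
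The inequality $c\geqslant2m+3$ implies $m(m+1)/2+2+c\leqslant c^2$. Hence $j\geqslant c$ and $cl\geqslant n-c^2$.

The algebra $\mathsf R$ has a generator of every weight $\geqslant2$, so $r(j+2)\geqslant r(j')$ for all $j'\leqslant j$. The generating series of $p_c$ is obtained from that of $r$ by adding $\sum_{i=1}^c(2i-1)=c^2$ free generators of positive weight. There are at most $(j+1)^{c^2}$ monomials of weight $\leqslant j$ in these generators. Therefore
$$\dim\BPS_{\gamma_{P,n}}\geqslant r(j+2)\geqslant n^{-c^2}p_c(j)\geqslant n^{-c^2}p_1(l)^c\,.$$

By the Hardy-Ramanujan formula there is an absolute constant $A_0$ such that $\log p_1(l)\geqslant2\pi\sqrt{l/6}-\log l-A_0$ for all $l\geqslant1$. Also
$$c\sqrt l\geqslant\sqrt{c(n-c^2)}\geqslant\sqrt{cn}-c^{3/2}\,.$$
Combining these inequalities we get
$$\log\dim\BPS_{\gamma_{P,n}}\geqslant2\pi\sqrt{\frac{cn}6}-\frac{2\pi}{\sqrt6}\,c^{3/2}-(c^2+c)\log n-A_0c\,,$$
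which implies (\ref{uniform}). $\blacksquare$

\begin{rmk} For fixed $P$ the logarithm of $\dim H^\bullet_!(U_n)$ is equal to $\Ent(\gamma_{P,n})+O(\log n)$. The lower bound has just been proved. For the upper bound, note that $B^\circ$ has the homotopy type of a finite cell complex, so $\dim H^\bullet(B^\circ,\mathbb F_n)=O(p_c(n))$.
\end{rmk}

\section{Rigid line bundles and the logarithmic term}

\subsection{Rigid line bundles}

Let $S\in B^\circ$ and $\lambda\in H^1(S,\Omega^1_S)$. Contraction of $\lambda$ with Kodaira-Spencer classes defines a map between $m$-dimensional spaces
$$\mu_\lambda:H^0(\OO_S(S))\to H^2(\OO_S)\,.$$
If $\lambda$ is the class of a line bundle $\xi$, then $\mu_\lambda(v)$ is the obstruction to extending $\xi$ to the first order deformation $v$ of $S$. We call $\xi$ {\bf rigid} if $\mu_\lambda$ is bijective.

\begin{prp} Let $\xi$ be rigid, and let $\gamma$ be the Chern character of $I_Z\otimes\xi$ for $Z\in S^{[k]}$. Then $S^{[k]}$ is a connected component of $M_\gamma$. It contributes to $\BPS_\gamma$ a direct summand of dimension $p_c(k)$.
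\end{prp}

{\it Proof.} In a first order deformation of $(S,\xi,Z)$ the surface is constant by rigidity. Then the line bundle is constant because $H^1(\OO_S)=0$. By Lemma 1 the map $S^{[k]}\to M_\gamma$ is an open embedding. Its image is also closed, since $S^{[k]}$ is projective. The local system in $(*)$ is trivial because $S^{[k]}$ is simply connected. Now we apply G\"ottsche's formula. $\blacksquare$

The existence of rigid line bundles rests on the following result of Voisin (\cite{Voisin}, Proposition 2).

\begin{quote}
{\it Let $X$ be a smooth projective threefold with trivial canonical bundle and $H^2(\OO_X)=0$, and let $H$ be ample. Then for $N$ sufficiently large and a general $S\in|NH|$ there exists $\lambda\in H^1(S,\Omega^1_S)$ such that $\mu_\lambda$ is surjective.}
\end{quote}

Fix such an $N$ for which $P=NH$ is very ample, and such a surface $\iota:S_0\hookrightarrow X$. Let $\Delta\subset B^\circ$ be a small ball around $S_0$. We identify the groups $H^2(S_t,\Z)$, $t\in\Delta$, with $\Lambda:=H^2(S_0,\Z)$. Put
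$$\Lambda_0:=\op{Ker}\big(\iota_*:\Lambda\to H^4(X,\Q)\big)\,,\qquad b:=\op{rk}\Lambda_0=c-2-b_2(X)\,.$$
There is an orthogonal decomposition $\Lambda\otimes\R=\iota^*H^2(X,\R)\oplus(\Lambda_0\otimes\R)$. We denote by $\xi_0$ the second component of $\xi\in\Lambda$. The next lemma is a form of Green's density argument for Noether-Lefschetz loci, as used in \cite{Voisin}.

\begin{lmm} There is a non-empty open cone $\mathcal C\subset\Lambda_0\otimes\R$ with the following property. Every $\xi\in\Lambda$ such that $\xi_0\in\mathcal C$ is the class of a rigid line bundle on some $S_t$, $t\in\Delta$.
\end{lmm}

{\it Proof.} Let $\sigma_1(t),\dots,\sigma_m(t)$ be a holomorphic frame of the bundle $H^{2,0}(S_t)$ over $\Delta$. Define
$$\Phi:\Delta\times(\Lambda\otimes\R)\to\C^m\,,\qquad \Phi(t,\lambda):=\Big(\int_{S_t}\lambda\wedge\sigma_a(t)\Big)_{1\leqslant a\leqslant m}\,.$$
This map is holomorphic in $t$ and linear in $\lambda$. It vanishes exactly when $\lambda$ has type $(1,1)$ on $S_t$. At such a point the derivative $\partial_t\Phi$ is $\mu_\lambda$ up to sign and Serre duality, by Griffiths' formula for the differential of the period map. Classes coming from $X$ have type $(1,1)$ on every $S_t$, so $\Phi(t,\lambda)$ depends only on the component of $\lambda$ in $\Lambda_0\otimes\R$.

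Bijectivity of $\mu_\lambda$ is a non-empty Zariski open condition on $\lambda\in H^{1,1}(S_0)$. Hence it holds for some real $\lambda$, and we may assume that $\lambda\in\Lambda_0\otimes\R$. By the implicit function theorem, for every $\lambda'\in\Lambda_0\otimes\R$ close to $\lambda$ there is $t\in\Delta$ such that $\Phi(t,\lambda')=0$ and $\partial_t\Phi(t,\lambda')$ is invertible. This property is invariant under rescaling of $\lambda'$, so it holds on an open cone. It remains to apply the Lefschetz theorem on $(1,1)$-classes. $\blacksquare$

\subsection{Proof of Theorem 2}

Let $\gamma=(0,P,\beta,s)$ be the Chern character of a class in $K_0(X)$, and put $n=n(\gamma)$. The constants $C_i>0$ below depend only on $X$ and $P$.

Let $\xi$ be a line bundle on $S_t$ and $Z\in S_t^{[k]}$. By the Grothendieck-Riemann-Roch formula,
\begin{equation}\label{grr}
\op{ch}(I_Z\otimes\xi)=\Big(0,\ P,\ \iota_*(\xi-P/2),\ \frac{(\xi-P/2)^2}2+\frac{P^3}{24}-k\Big)\,.
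\end{equation}
The class $\beta+P^2/2=c_1^2-c_2$ is integral, and the map $\Lambda\to H^4(X,\Z)$ is surjective by the Lefschetz theorem. Therefore the solutions $\xi\in\Lambda$ of the equation $\iota_*(\xi-P/2)=\beta$ form a coset of $\Lambda_0$. For these solutions $\xi-P/2=\iota^*\rho+\xi_0$, and $\xi_0$ runs through a translate of the lattice $\Lambda_0$ in $\Lambda_0\otimes\R$.

Choose a ball $\mathcal B\subset\mathcal C$. Let $\Xi$ be the set of solutions with $\xi_0\in n^{1/4}\mathcal B$. If $n$ is large enough, independently of the translate, then
$$|\Xi|\geqslant C_1\,n^{b/4}\,,\qquad |\xi_0^2|\leqslant 2C_2\sqrt n\quad\text{for }\xi\in\Xi\,.$$
By Lemma 4 each $\xi\in\Xi$ is a rigid line bundle on some $S_t$. By (\ref{grr}) and the definition of $n(\gamma)$,
$$\op{ch}(\iota_*\xi)-\gamma=(0,0,0,k_\xi)\,,\qquad k_\xi:=n+\xi_0^2/2\,.$$
The number $k_\xi$ is the Euler characteristic of a class in $K_0(X)$, so it is an integer. It satisfies $|k_\xi-n|\leqslant C_2\sqrt n$. In particular it is positive for large $n$.

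By Proposition 3 each $\xi\in\Xi$ gives a component $S_t^{[k_\xi]}$ of $M_\gamma$. Different $\xi$ give different components, because a sheaf determines its support and its reflexive hull. Hence
$$\dim\BPS_\gamma\geqslant\sum_{\xi\in\Xi}p_c(k_\xi)\,.$$
We have $|\sqrt{k_\xi}-\sqrt n|\leqslant C_2$. The classical asymptotic formula (see \cite{Meinardus})
$$p_c(k)\sim C_3\,k^{-(c+3)/4}\exp\big(2\pi\sqrt{ck/6}\big)$$
shows that each term of the sum is at least $C_4\,n^{-(c+3)/4}e^{\Ent(\gamma)}$. Finally,
$$\frac b4-\frac{c+3}4=-\frac{b_2(X)+5}4\,.$$
The theorem is proved. $\blacksquare$

\begin{rmk} The components used above are smooth, have even dimension and have no odd cohomology. Hence they all contribute to the numerical DT-invariant with the same sign. Their total contribution already has at least the order of magnitude which S-duality predicts for the whole invariant.
\end{rmk}

\section{Some questions}

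Our method gives no information about the part of the BPS cohomology supported over singular surfaces.

\begin{question} Is it true that $\log\dim\BPS_\gamma\sim\Ent(\gamma)$ for fixed ample $P$ and $n(\gamma)\to\infty$?
\end{question}

A positive answer would mean that the generators of the COHA reproduce the entropy exactly. A negative one would mean, if S-duality holds, that the number of BPS states is exponentially larger than their index.

Physical arguments are expected to apply as soon as $n\gg c$, whereas Corollary 1 requires $n\gg c^3\log^2n$. The loss occurs because Proposition 2 provides only one representation of $O(V)$.

\begin{question} Does the conclusion of Corollary 1 hold whenever $n/c\to\infty$?
\end{question}

By Proposition 3, the analogous statement for suitable $\beta$ would follow from the existence of rigid line bundles with $|\xi_0^2|=O(N^3)$ on surfaces in $|NH|$. Lemma 4 gives no bound of this kind.

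\end{document}
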